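\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The Ge--Wang--Wu inequalities for arbitrary domains]{The Ge--Wang--Wu inequalities for arbitrary domains in hyperbolic space and a Penrose inequality for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp weighted Alexandrov--Fenchel inequalities of Ge, Wang and Wu, of every order $k\ge1$ and in every dimension, for all outward minimizing $k$-convex hypersurfaces in hyperbolic space. No star-shapedness or topological assumption is made. The result follows from an inequality, valid for every bounded smooth domain, in which the area is replaced by the least enclosing area. As a consequence, the Penrose inequality for the Gauss--Bonnet--Chern mass of order $k$ holds for $2k$-convex asymptotically hyperbolic graphs, whatever the shape of the horizon.
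\end{abstract}

\maketitle

\section{Introduction}

For a closed convex hypersurface $\Sigma$ in $\mathbb{R}^n$, $n\ge3$, the Alexandrov--Fenchel inequalities \cite{Ale} bound each total mean curvature from below in terms of the area:
$$
\int_\Sigma H_k\,d\Sigma\ge\omega_{n-1}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-k-1}{n-1}},\qquad 1\le k\le n-1 .
$$
Here $\omega_{n-1}=|\mathbb{S}^{n-1}|$ and $H_k=\sigma_k(\kappa)/\binom{n-1}{k}$, where $\sigma_k(\kappa)$ is the $k^{\rm th}$ elementary symmetric function of the principal curvatures. Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. A hypersurface is \emph{$k$-convex} if $\kappa\in\overline{\Gamma}_k$ everywhere, and \emph{strictly $k$-convex} if $\kappa\in\Gamma_k$. Guan and Li \cite{GL} extended the inequalities to star-shaped $k$-convex hypersurfaces. For $k=1$, Huisken replaced star-shapedness by the outward minimizing property, using the weak inverse mean curvature flow of \cite{HI} (see \cite{FS,AFM}).

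We turn to the hyperbolic space $\HH^n$, $n\ge3$. Let $r$ be the distance to the origin, $B_R=\{r<R\}$ and $\rho=\cosh r$. By a \emph{domain} we mean a nonempty bounded open set $\Omega$ with smooth boundary $\Sigma$, connected or not. Its outward unit normal is $\xi$ and its support function is $p=\langle D\rho,\xi\rangle$. The inequality that concerns us is
\begin{equation}\label{GWW}
\int_\Sigma\rho H_k\,d\Sigma\ge\omega_{n-1}\left[\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{2n}{(k+1)(n-1)}}+\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{2(n-k-1)}{(k+1)(n-1)}}\right]^{\frac{k+1}{2}} .
\end{equation}
For odd $k$, its left side is the horizon term in the mass formula for asymptotically hyperbolic graphs \cite{DGS,GWW}. So (\ref{GWW}) gives a Penrose inequality for each class of horizons on which it is known.

De Lima and Gir\~ao \cite{dLG} proved (\ref{GWW}) for $k=1$ and $\Sigma$ star-shaped and strictly mean-convex. Harvie \cite{Har} extended this to outward minimizing hypersurfaces when $n\le7$. For horospherically convex hypersurfaces, Ge, Wang and Wu \cite{GWW} proved (\ref{GWW}) for odd $k$ and conjectured it for even $k$. Gir\~ao, Pinheiro, Pinheiro and Rodrigues \cite{GPPR} obtained a non-sharp version for even $k$ and disproved the case $k=0$, $n=3$. Hu, Li and Wei \cite{HLW} then proved the conjecture for all $k\ge1$. Sharp comparisons among the integrals $\int_\Sigma\rho H_k$ are known for static convex domains \cite{HL,Xu}, and the quermassintegral inequalities were recently proved for all convex bodies in $\HH^n$ \cite{WZ}. For $k\ge2$, all of these results concern topological spheres satisfying some convexity condition. A horizon need not be of this kind.

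Define the \emph{least enclosing area} of $\Sigma=\partial\Omega$ by
$$
|\Sigma|_*=\inf\{|\partial E|\,;\ E\text{ is a domain containing }\overline\Omega\},
$$
and call $\Sigma$ \emph{outward minimizing} if $|\Sigma|_*=|\Sigma|$. Let $H_k^+$ be the continuous function equal to $H_k$ where $\kappa\in\Gamma_k$ and to zero elsewhere, with $H_0^+=1$. Thus $H_k^+=H_k$ on a $k$-convex hypersurface. Put
$$
\I_k(\Sigma)=\int_\Sigma\rho H_k^+\,d\Sigma,\qquad \I_{-1}(\Sigma)=n\int_\Omega\rho\,dx=\int_\Sigma p\,d\Sigma .
$$
On centered spheres these quantities are given by the increasing functions
$$
f_k(r)=\I_k(\partial B_r)=\omega_{n-1}\cosh^{k+1}r\,\sinh^{n-k-1}r .
$$
If $|\Sigma|=|\partial B_{r_0}|$, the right side of (\ref{GWW}) equals $f_k(r_0)$. The following is the principal result of the paper.

\begin{theorem}\label{area theorem}
Let $1\le k\le n-1$, let $\Sigma$ be the boundary of any domain in $\HH^n$, and define $r_0$ by $|\Sigma|_*=|\partial B_{r_0}|$. Then
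\begin{equation}\label{main}
\int_\Sigma\rho H_k^+\,d\Sigma\ge f_k(r_0).
\end{equation}
If $\Sigma$ is $k$-convex, equality holds if and only if $\Sigma=\partial B_{r_0}$. In particular, (\ref{GWW}) holds for every outward minimizing $k$-convex hypersurface.
\end{theorem}

Convex hypersurfaces are outward minimizing. So are star-shaped strictly mean-convex ones, since their exteriors have mean-convex foliations \cite{Ger}. Hence Theorem \ref{area theorem} contains the cases of (\ref{GWW}) listed above.

\begin{remark}
{\rm One cannot replace $|\Sigma|_*$ by $|\Sigma|$. The boundary of a stack of $N$ disjoint thin convex bodies in $B_1$, each of area comparable to $1$, has $\I_k=O(N)$, while the right side of (\ref{GWW}) is of order $N^{n/(n-1)}$. The case $k=0$ is false by \cite{GPPR}.}
\end{remark}

The second result compares weighted curvature integrals of different orders, again for arbitrary domains.

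\begin{theorem}\label{chain theorem}
Let $0\le j<k\le n-1$ and let $\Omega$ be a domain with $\overline\Omega\subset B_R$. If $r_0>0$ and $\I_k(\partial\Omega)<f_k(r_0)$, then there is a domain $E$ with strictly $j$-convex boundary such that $\overline\Omega\subset E$, $\overline E\subset B_R$ and $\I_j(\partial E)<f_j(r_0)$.
\end{theorem}

For the last result, write $\HH^{n+1}=\HH^n\times\mathbb{R}$ with the metric $g_{\HH^n}+\rho^2dt^2$, and let $1\le k<n/2$. Following \cite{GWW}, consider the graph $M$ of a smooth function on $\HH^n\setminus\overline\Omega$ that is constant on each component of the horizon $\Sigma=\partial\Omega$ and whose gradient tends to infinity there. Assume that $M$ is asymptotically hyperbolic of order greater than $n/(k+1)$ and that $\rho\tilde L_k$ is integrable. Here $\tilde L_k$ is the modified Gauss--Bonnet curvature, which is $(2k)!$ times the function $\sigma_{2k}$ of the principal curvatures of $M$. Let $m_k^{\HH}$ be the Gauss--Bonnet--Chern mass of $M$.

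\begin{theorem}\label{penrose theorem}
If $\tilde L_k\ge0$ and $\Sigma$ is $(2k-1)$-convex, then
$$
m_k^{\HH}\ge\frac1{2^k}\left[\left(\frac{|\Sigma|_*}{\omega_{n-1}}\right)^{\frac{n}{k(n-1)}}+\left(\frac{|\Sigma|_*}{\omega_{n-1}}\right)^{\frac{n-2k}{k(n-1)}}\right]^k .
$$
If $M$ is smooth up to its boundary and $2k$-convex with respect to a unit normal that equals $\xi$ along the boundary, then both hypotheses hold automatically and $|\Sigma|_*=|\Sigma|$.
\end{theorem}

The proofs use a weak version, with jumps, of the flow with normal speed
\begin{equation}\label{speed}
\frac{\rho H_{k-1}}{(n-k)\rho H_k+k\,pH_{k-1}} .
\end{equation}
We regularize it by translating graphs, an idea due to Huisken and Ilmanen \cite{HI}, and we let the initial domain enter as an obstacle. The graphs lie in $\HH^{n+1}$, where the weighted integrals are fluxes of a Killing field. (In Euclidean space, a related elliptic approach to star-shaped domains is developed in \cite{WY}.) Expanding flows in $\HH^n$ need not become round \cite{HW}, and we do not study the limiting shape. We show instead that a failure of the inequality of order $k$ at the initial time forces a failure of the inequality of order $k-1$ at a later time.

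\section{Variation formulae}

We recall some facts about symmetric $m\times m$ matrices $A$ (see \cite{CNS,HS}). The cone $\Gamma_k$ is convex and is preserved by adding nonnegative matrices; $\Gamma_0$ is the whole space. The Newton tensors $T_i=\partial\sigma_{i+1}/\partial A$ satisfy $T_i=\sigma_iI-AT_{i-1}$ and $\tr(AT_i)=(i+1)\sigma_{i+1}$. For a unit vector $e$,
\begin{equation}\label{rank one}
\sigma_{i+1}(A+\mu\,e\otimes e)=\sigma_{i+1}(A)+\mu T_i(e,e),\qquad T_i(e,e)=\sigma_i(A|_{e^\perp}).
\end{equation}
If $A\in\Gamma_k$, then $T_{k-1}>0$ and $A|_{e^\perp}\in\Gamma_{k-1}$. The function $F=\sigma_k/\sigma_{k-1}$ is concave on $\Gamma_k$ and tends to zero at the boundary. Its derivative is positive definite, with trace at most $m$.

Let $u$ be a function on an open subset of $\HH^n$. Let $G\subset\HH^{n+1}$ be the graph $t=u(x)$, with upward unit normal $N$, shape operator $h=\overline\nabla N$ and connection $\nabla$. We call $u$ \emph{$k$-admissible} if it is locally $C^{1,1}$ and $h\in\overline\Gamma_k$ almost everywhere. Decompose the Killing field $\partial_t$ as $Z+\Theta N$, with $Z$ tangent to $G$. Let $V$ be the horizontal part of $N$ and $s=|V|$. Then
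$$
\Theta=\frac{\rho}{\sqrt{1+\rho^2|Du|^2}},\quad V=-\Theta Du,\quad Z=\rho^2\nabla t,\quad |Z|=\rho s,\quad \Theta\,dG=\rho\,dx .
$$
With $\ell=D\rho/\rho$ we have $\overline\nabla_X\partial_t=\langle X,\ell\rangle\partial_t-\langle X,\partial_t\rangle\ell$. Hence, writing $\ell_N=\langle\ell,N\rangle$,
\begin{equation}\label{killing}
\nabla_iZ_l=-\Theta h_{il}+\ell_iZ_l-Z_i\ell_l,\qquad \nabla_i\Theta=h_{il}Z_l+\Theta\ell_i-\ell_NZ_i .
\end{equation}
We orient the level sets of $u$ as boundaries of $\{u>t\}$, so that $V=s\xi$. The slices $t=\text{const}$ are totally geodesic. Therefore the restriction of $h$ to a level set is $s$ times the shape operator of that level set in $\HH^n$. Define
$$
S_i=\frac{\sigma_i(h)}{\binom ni},\qquad a_i=\frac{T_i(Z,Z)}{\binom{n-1}{i}\rho^2},\qquad m_i(t)=n\int_{\{u>t\}}S_{i+1}\,\rho\,dx .
$$
We write $h[u]$ and $S_i[u]$ when the function has to be specified.

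\begin{proposition}\label{flux}
Let $0\le i\le n-1$, let $u$ be locally $C^{1,1}$, and suppose $\{u\ge t\}$ is compact for $t>t_0$. For $\varphi\in C_c(t_0,\infty)$,
$$
\int_G\varphi(t)\,a_i\,dG=\int\varphi(t)\,m_i(t)\,dt .
$$
If $u$ is smooth near a regular level $t>t_0$, then $m_i(t)=\int_{\{u=t\}}\rho s^{i+1}H_i$.
\end{proposition}

\begin{proof}
Newton tensors of hypersurfaces in space forms are divergence free \cite{Rei}. By (\ref{killing}),
\begin{equation}\label{divergence}
\dv_G(T_iZ)=-(i+1)\Theta\,\sigma_{i+1}(h).
\end{equation}
By mollification, this holds weakly for $C^{1,1}$ functions. Multiply it by the primitive of $\varphi$ that vanishes near $t_0$ and integrate. Since $(i+1)\binom n{i+1}=n\binom{n-1}i$, we get the first formula. The second follows from the coarea formula, because $a_i=s^{i+2}H_i$ and $|\nabla t|=s/\rho$.
\end{proof}

The next inequality comes from a standard expansion of minors; compare \cite{WY}.

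\begin{proposition}\label{algebra}
Let $h$ be any symmetric $n\times n$ matrix, $e$ a unit vector and $b_i=\sigma_i(h|_{e^\perp})/\binom{n-1}i$. For $0\le i\le n-1$,
\begin{equation}\label{newton b}
(i+1)S_ib_i-iS_{i+1}b_{i-1}\ge b_i^2 .
\end{equation}
Consequently, on any graph,
\begin{equation}\label{newton a}
(i+1)S_ia_i-iS_{i+1}a_{i-1}\ge a_i^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $i=0$, (\ref{newton b}) is trivial. Let $i\ge1$. Diagonalize $h|_{e^\perp}$ in a basis $e_l$. Let $\sigma_i'$ be its symmetric functions, and $\sigma'_{i;l}$ the same with the $l^{\rm th}$ eigenvalue omitted. Then
$$
\sigma_i(h)=\sigma_i'+h(e,e)\sigma_{i-1}'-\sum_lh(e,e_l)^2\sigma'_{i-2;l},
$$
and so
$$
\sigma_i(h)\sigma_i'-\sigma_{i+1}(h)\sigma_{i-1}'=\sigma_i'^2-\sigma_{i+1}'\sigma_{i-1}'+\sum_lh(e,e_l)^2\left(\sigma'^2_{i-1;l}-\sigma'_{i-2;l}\sigma'_{i;l}\right).
$$
Newton's inequalities hold for all real eigenvalues, so the last sum is nonnegative. After normalization, and by Newton's inequality again,
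$$
(i+1)S_ib_i-iS_{i+1}b_{i-1}\ge\frac{(i+1)(n-i)b_i^2-i(n-i-1)b_{i+1}b_{i-1}}{n}\ge b_i^2 .
$$
For (\ref{newton a}), take $e$ parallel to $Z$ and use $a_i=s^2b_i$ and $s\le1$.
\end{proof}

We also need a comparison principle. For its Euclidean counterpart, see \cite{DWZ}.

\begin{proposition}\label{comparison}
Let $u$ and $v$ be $i$-admissible on an open set in which $U=\{u>v\}$ is relatively compact. Then
$$
\int_US_i[v]\,\rho\,dx\le\int_US_i[u]\,\rho\,dx .
$$
\end{proposition}

\begin{proof}
We may assume $i\ge1$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[\eta,\infty)$. Put $z=u-\chi(u-v)$. Since $z=u$ outside $U$, (\ref{divergence}) gives $\int_US_i[z]\rho=\int_US_i[u]\rho$. Also $S_i[z]=S_i[v]$ where $u-v>\eta$. In $\HH^{n+1}$,
$$
\Hess(t-z)=(1-\chi')\Hess(t-u)+\chi'\Hess(t-v)+\chi''\,d(u-v)^2 .
$$
Thus $h[z]=h_0+\mu\,e\otimes e$, where $h_0$ is bounded independently of $\eta$ and $\mu\ge0$. If $\mu>0$, then $e^\perp=\ker d(t-u)\cap\ker d(t-v)$. On this subspace $h_0$ is a nonnegative combination of the restrictions of $h[u]$ and $h[v]$, so it lies in $\overline\Gamma_{i-1}$. By (\ref{rank one}), $S_i[z]\ge-C$. The volume of $\{0<u-v\le\eta\}$ tends to zero with $\eta$, and the result follows.
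\end{proof}

\begin{proposition}\label{calibration}
Let $\Omega$ be a domain with $\overline\Omega\subset B_R$ and let $u$ be $2$-admissible on $B_{R+1}\setminus\overline\Omega$. Suppose $V$ extends continuously to $\Sigma=\partial\Omega$ as a positive multiple of $\xi$. Then $\Sigma$ is outward minimizing.
\end{proposition}

\begin{proof}
We have $\dv(\rho V)=\rho\sigma_1(h)\ge0$. Where $s>0$ we also have $\dv(V/s)\ge0$, because the level sets are mean-convex. Hence the locally Lipschitz field $\rho V/\max(\eta,\rho s)$ has nonnegative divergence and length at most $1$. For small $\eta>0$ it equals $\xi$ on $\Sigma$. If $E\supset\overline\Omega$, the divergence theorem and the convexity of $B_R$ give $|\Sigma|\le|\partial(E\cap B_R)|\le|\partial E|$.
\end{proof}

\section{The weak flow}

Fix $1\le k\le n-1$. Given $\varepsilon,R>0$, put
$$
\hat h=h-b\,\frac{Z\otimes Z}{\Theta},\qquad b=\frac{\varepsilon}{k\rho^2},\qquad \overline u=\frac1\varepsilon\log\frac{\cosh R}{\rho}.
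$$
By (\ref{rank one}),
\begin{equation}\label{hat}
\sigma_k(\hat h)=\binom nk\left(S_k-\frac{\varepsilon a_{k-1}}{n\Theta}\right).
\end{equation}
The vertical cylinder over a hypersurface has principal curvatures $(\kappa,p/\rho)$. So for steep graphs, the equation $\sigma_k(\hat h)=0$ formally says that the level sets of $-\varepsilon u$ move with the speed (\ref{speed}).

\begin{proposition}\label{existence}
Let $\underline u\le\overline u-1$ be smooth on $\overline B_R$. For each small $\delta>0$ there is $u\in C^{1,1}_{\rm loc}(B_R)$ with $\max(\underline u,0)\le u\le\overline u$ and $\hat h\in\Gamma_k$ almost everywhere, such that:
\begin{itemize}
\item[(i)] on $\{u>\underline u\}$ the function $u$ is smooth and $F(\hat h)=\delta e^{-u}$;
\item[(ii)] at every point of $\{u=\underline u\}$ we have $\tr\hat h[\underline u]\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
For small $\lambda>0$ let $F_\lambda(A)=F(A+\lambda(\tr A)I)$, defined on the cone where the argument of $F$ lies in $\Gamma_k$. On this cone $\tr A>0$, and $F_\lambda$ is concave, homogeneous of degree one and uniformly elliptic. The trace of its derivative $(F^{il})$ is bounded independently of $\lambda$. We first solve
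\begin{equation}\label{penalized}
F_\lambda(\hat h)=\psi(x,u)\ \text{ in }B_R,\qquad u=0\ \text{ on }\partial B_R,
\end{equation}
where $\psi(x,t)=\delta e^{-t}+e^{(\underline u(x)-t)/\lambda}$.

The graph of $\overline u$ has principal curvatures $s\coth r$, with multiplicity $n-1$, and $\partial_r(\rho s)/\rho>0$. Passing to $\hat h$ subtracts $(s/k)\tanh r$ from the last one. Since $(1,\dots,1,-y)\in\Gamma_k$ for $y<(n-k)/k$, we have $\hat h[\overline u]\in\Gamma_k$ on $\overline B_R$. Therefore $F_\lambda(\hat h[\overline u])\ge\psi(x,\overline u)$ for small $\delta$ and $\lambda$.

We use the continuity method, joining $\psi$ linearly to the right side $F_\lambda(\hat h[\overline u])e^{\overline u-t}$, for which $\overline u$ is a solution. Openness holds because $\hat h$ does not involve the value of $u$ and the right sides decrease in $t$. The maximum principle gives $0\le u\le\overline u$. This bounds $Du$ on $\partial B_R$ and bounds the right side below by a positive constant. All the right sides, still denoted by $\psi$, are nonnegative combinations of functions $e^{(g(x)-t)/\mu}$ with $g$ smooth and $0<\mu\le1$.

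\emph{Gradient bound.} Put $Q=F^{il}(h^2)_{il}$ and
$$
\cL\varphi=F^{il}\nabla_i\nabla_l\varphi+bF^{il}\left(2Z_i\nabla_l\varphi+\Theta^{-2}Z_iZ_l\langle Z,\nabla\varphi\rangle\right).
$$
Under a normal variation with speed $\varphi$, in a frame that remains orthonormal,
\begin{gather*}
\dot h=-\nabla^2\varphi-\varphi(h^2-I),\qquad \dot\Theta=-\langle Z,\nabla\varphi\rangle,\\
\dot Z_i=\Theta\nabla_i\varphi+\varphi(\ell_NZ_i-\Theta\ell_i),\qquad \dot\rho=\varphi\rho\ell_N .
\end{gather*}
So the variation of $F_\lambda(\hat h)$ is $-\cL\varphi-\varphi(Q-F^{ii}-2bF^{il}Z_i\ell_l)$. Vertical translations preserve $\hat h$. Taking $\varphi=\Theta$, we obtain
\begin{equation}\label{jacobi}
\cL\Theta=\langle Z,\nabla\psi\rangle-\Theta Q+O(\Theta).
\end{equation}
Moreover,
\begin{equation}\label{Z derivative}
\langle Z,\nabla(g-t)\rangle=-1-\Theta\,N(g-t).
\end{equation}
If $\Theta$ has a small interior minimum, these formulas give $0\le-\psi/2+C\Theta$ there. Hence $\Theta$ has a positive lower bound, which for (\ref{penalized}) does not depend on $\lambda$.

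For fixed $\lambda$ the equation is a Bellman equation. On the bounded range of $(x,u,Du)$ it is uniformly elliptic, with coefficients that are uniformly smooth functions of these variables. Solutions of such equations with zero boundary values on a smooth domain satisfy a global $C^{2,\gamma}$ estimate \cite{Saf}. Then $\hat h$ stays in a compact subset of the cone, Schauder theory applies, and (\ref{penalized}) has a smooth solution $u_\lambda$.

\emph{Interior curvature bound.} We adapt the method of \cite{SUW}. From now on the constants are independent of $\lambda$. At a positive maximum of $\underline u-u_\lambda$ we have $\hat h\le\hat h[\underline u]$, so $\psi\le C$ there. It follows that $\psi\le C$ everywhere. By homogeneity,
$$
0<c\le F^{il}h_{il}=\psi+b\Theta^{-1}F^{il}Z_iZ_l\le C .
$$
Let $\kappa_1=h_{11}$ be the largest principal curvature at a point, and assume $\kappa_1\ge1$. Since $\tr h>0$, we have $|h|\le C\kappa_1$. By (\ref{killing}) and the Codazzi equations,
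\begin{align*}
\nabla_1\nabla_1\Theta&=\langle Z,\nabla h_{11}\rangle-\Theta\kappa_1^2+O(\kappa_1),\\
\nabla_1\nabla_1Z&=-\Theta\nabla h_{11}-\kappa_1^2Z_1e_1+O(\kappa_1).
\end{align*}
Also $\nabla_1Z-Z\nabla_1\Theta/\Theta=-\kappa_1Y+O(1)$, where $Y=\Theta e_1+Z_1Z/\Theta$. Hence the coefficient of $\kappa_1^2$ in $\Theta\,\nabla_1\nabla_1(Z\otimes Z/\Theta)$ is
\begin{multline*}
Z\otimes Z-Z_1(e_1\otimes Z+Z\otimes e_1)+2Y\otimes Y\\
=\left(1+\Theta^{-2}Z_1^2\right)Z\otimes Z+\Theta^2e_1\otimes e_1+Y\otimes Y\ge0 .
\end{multline*}
The terms containing $\nabla h_{11}$ produce the first order part of $\cL$. Differentiate (\ref{penalized}) twice, and use concavity and Simons' identity. This gives
\begin{equation}\label{simons}
\cL h_{11}\ge\nabla_1\nabla_1\psi+c\kappa_1^2-Q\kappa_1-C\kappa_1 .
\end{equation}

Let $\zeta=\cosh R-\rho$, and fix $\Theta_0>0$ so small that $2\Theta_0\le\Theta$ and $2\Theta_0|N(g-t)|\le1$ for $g=0$ and $g=\underline u$. At a maximum of $\zeta^2\kappa_1/(\Theta-\Theta_0)$ we have
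$$
\frac{\nabla h_{11}}{\kappa_1}=\frac{\nabla\Theta}{\Theta-\Theta_0}-\frac{2\nabla\zeta}{\zeta}.
$$
Furthermore, $|\cL\zeta|\le C$ and $F^{il}\nabla_i\Theta\nabla_l\Theta\le C(1+Q)$. Thus (\ref{jacobi}) and (\ref{simons}) imply
$$
0\ge\left[\frac{\nabla_1\nabla_1\psi}{\kappa_1}-\frac{\langle Z,\nabla\psi\rangle}{\Theta-\Theta_0}\right]+c\kappa_1+\frac{\Theta_0Q}{\Theta-\Theta_0}-\frac{C\sqrt Q}{\zeta}-\frac C{\zeta^2}.
$$
By (\ref{Z derivative}), a term $e^{(g-t)/\mu}$ of $\psi$ contributes to the bracket at least
$$
\frac{e^{(g-t)/\mu}}{\mu}\left(\frac{1+\Theta_0N(g-t)}{\Theta-\Theta_0}-\frac C{\kappa_1}\right),
$$
which is positive for large $\kappa_1$. We conclude that $\zeta^2\kappa_1\le C$.

\emph{The limit $\lambda\to0$.} A subsequence of $u_\lambda$ converges in $C^1_{\rm loc}$, with locally bounded Hessians, to a function $u$. The bound $\psi\le C$ gives $u\ge\underline u$. The set $\{F\ge c\}$ is closed and convex and $\hat h$ is affine in $D^2u$, so $\hat h\in\Gamma_k$ almost everywhere. On compact subsets of $\{u>\underline u\}$ the penalty tends to zero with its derivatives, and the equations are uniformly elliptic. The Evans--Krylov theorem then gives (i). Finally, the inequality $\tr\hat h[u_\lambda]>0$ passes to the limit in the viscosity sense, which gives (ii).
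\end{proof}

We now let $\varepsilon\to0$. The induction in the next section requires a sequence of initial domains.

\begin{proposition}\label{flow}
Let $\Omega_\nu$ be domains with closures in $B_{R_0}$ and $\I_k(\partial\Omega_\nu)\to\alpha<\infty$. There are numbers $\varepsilon_\nu\to0$, which may tend to zero as fast as we wish, numbers $L_\nu$, and $k$-admissible functions $u_\nu$ on balls exhausting $\HH^n$, with $u_\nu\ge L_\nu$ on $\Omega_\nu$, such that the following holds along a subsequence. Put $\tau=\varepsilon_\nu(L_\nu-t)$ and $E_{\nu,\tau}=\{u_\nu>t\}$.
\begin{itemize}
\item[(i)] $E_{\nu,\tau}\subset\{\rho<e^{\tau+\varepsilon_\nu}\cosh R_0\}$. For almost every $\tau>0$ and large $\nu$, it is a domain with strictly $(k-1)$-convex boundary.
\item[(ii)] As functions of $\tau>0$, the quantities $m_k$, $m_{k-1}$, $m_{k-2}$ of $u_\nu$ converge almost everywhere to functions $\cA$, $\cB$, $\cC$ of locally bounded variation. Also $\I_{k-1}(\partial E_{\nu,\tau})\to\cB(\tau)$ almost everywhere.
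\item[(iii)] $\cA(0+)\le\alpha$, $\cB(\tau)=\cB(0)e^\tau$ and $\cB(0)\le\liminf\I_{k-1}(\partial\Omega_\nu)$.
\item[(iv)] Let $\cS=((n-k)\cA+k\cC)/n$. For any smooth functions $\theta$ and $\vartheta$ of $\tau$, in the sense of distributions,
\begin{align}
k\cA'&\le(k+1)\cA-2\theta\cA+\theta^2\cS,\label{A ineq}\\
k\cC'&\ge(k-1)\cC+2\vartheta\cB-\vartheta^2\cS.\label{C ineq}
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
We omit the index $\nu$. Given a small $\varepsilon$, let $R=R_0+1/\varepsilon$, and let $L+1$ be the value of $\overline u$ on $\partial B_{R_0}$.

\emph{The obstacle.} Let $d$ be the distance from $\Omega$. We take for $\underline u$ a smooth nonincreasing function of $d$, equal to $L$ on $\overline\Omega$. On $0\le d\le\eta$ it is concave and its slope goes from $0$ to $-\Lambda$, where $\Lambda\eta\le1$. It keeps this slope until it becomes negative, and then levels off at $-1$. For large $\Lambda$ all this happens in a thin collar of $\Omega$ inside $B_{R_0}$, so $\underline u\le\overline u-1$. In the collar,
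$$
h[\underline u]=(\partial_ds)\,e\otimes e+O(1),
$$
where $e^\perp$ is tangent to the level set of $d$, and $O(1)$ depends only on $\Omega$ and $R_0$. By (\ref{rank one}),
\begin{equation}\label{rim}
nS_{i+1}[\underline u]=\partial_d(s^{i+1})H_i+O(1),
\end{equation}
with $H_i$ computed on that level set. Moreover $\partial_ds\ge-O(1)$ for $d\le\eta$. On the linear part, $\tr\hat h[\underline u]=O(1)-\varepsilon s\Lambda/k$, which is negative for large $\Lambda$.

Let $u$ be given by Proposition \ref{existence}, and let $K=\{u=\underline u\}$. Then $K\subset\{d\le\eta\}$, so $u$ is smooth where $\tau>\varepsilon$. Almost everywhere on $K$ we have $h[\underline u]=h[u]\in\Gamma_k$. Hence $K\cap\Omega$ is null, and $H_i\le H_i^+$ almost everywhere on $K$ for $i=k-1,k$. Integration of (\ref{rim}) gives, for these two values of $i$,
\begin{equation}\label{contact}
n\int_K\max(S_{i+1},0)\,\rho\,dx\le\I_i(\partial\Omega)+o(1),\qquad \varepsilon\int_K|a_i|\,dG=o(1).
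\end{equation}
For the second estimate, note that $|a_i|\le|H_i|$ and that the area of $G$ over $K$ is bounded in terms of $\Omega$. Here and below, $o(1)$ refers to $\nu\to\infty$. For each $\nu$ we choose $\varepsilon$ small, then $\Lambda$ large, then $\eta$ and $\delta$ small.

\emph{First consequences.} Assertion (i) follows from $u\le\overline u$, Sard's theorem and $h\in\Gamma_k$. Suppose $\overline E_\tau\subset B_{R_1}$ with $R_1<R$. A large multiple of $\log(\cosh R_1/\rho)$ has a convex graph, exceeds $u$ on $E_\tau$, and does not exceed $u$ outside $B_{R_1}$. By Propositions \ref{flux} and \ref{comparison},
\begin{equation}\label{flux bound}
0\le m_i\le f_i(R_1),\qquad -1\le i\le k-1 .
\end{equation}

Outside $K$, the equation and (\ref{hat}) give
\begin{equation}\label{point B}
0\le n\Theta S_k-\varepsilon a_{k-1}\le C\delta\,\Theta S_{k-1}.
\end{equation}
Combine this with (\ref{newton a}) for $i=k$ and $i=k-1$, and with $S_{k+1}S_{k-1}\le S_k^2$. We find
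\begin{align}
kn\Theta S_{k+1}&\le\varepsilon\left((k+1)a_k-a_k^2/S_k\right)+C\delta\,\Theta S_k,\label{point A}\\
kn\Theta S_{k-1}&\ge\varepsilon\left((k-1)a_{k-2}+a_{k-1}^2/S_k\right).\label{point C}
\end{align}
For a function $q$ on $G$, let $[q]$ be the image of the measure $\varepsilon q\,dG$ under $\tau$. With primes denoting $\tau$-derivatives, Proposition \ref{flux} and the definition of $m_i$ give
$$
[a_i]=m_i,\qquad [n\Theta S_{i+1}]=\varepsilon m_i' .
$$
By (\ref{flux bound}), the terms containing $\delta$ contribute $o(1)$ to $m_i'$ on bounded intervals. By (i), all the $m_i$ vanish for $\tau\le-1-\log\cosh R_0$. The set $K$ lies over $0\le\tau\le\varepsilon$. Therefore (\ref{contact}), (\ref{point B}), (\ref{point A}) and Gronwall's inequality give, for $\tau>0$,
\begin{equation}\label{initial}
m_k\le e^{\frac{k+1}k\tau}\alpha+o(1),\qquad m_{k-1}\le e^\tau\I_{k-1}(\partial\Omega)+o(1).
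\end{equation}

\emph{The graphs become vertical.} We claim that
\begin{equation}\label{vertical}
\int_{\partial E_\tau}(1-s)H_i\to0\quad\text{in }L^1_{\rm loc}(0,\infty),\qquad 0\le i\le k-1 .
\end{equation}
Since $(1-s)|Du|\le1$, the integral of this quantity over $[\tau_1,\tau_2]$ is at most $\varepsilon\int_UH_i\,dx$. Here $U$ is the noncritical part of $E_{\tau_2}\setminus E_{\tau_1}$, and $H_i$ refers to the level sets of $u$. This proves the case $i=0$. For $i\ge1$ and regular levels $\tau_1,\tau_2$ we have
\begin{equation}\label{morse}
(n-i)\int_UH_i\,dx\le\int_{\partial E_{\tau_2}}H_{i-1}.
\end{equation}
Indeed, under a normal variation with speed $\varphi$, the derivative of $\int H_{i-1}$ is $\int((n-i)H_i+(i-1)H_{i-2})\varphi$. If $u$ is a Morse function, $\int_{\partial E_\tau}H_{i-1}$ is continuous across critical values, because the integrand is $O({\rm dist}^{1-i})$ near a critical point and $i<n$. This gives (\ref{morse}) for Morse functions. The general case follows by a $C^2$ perturbation, which preserves $h\in\Gamma_k$, and Fatou's lemma. By the case $i-1$ of (\ref{vertical}) and by (\ref{flux bound}), every unit interval of times contains a $\tau_2$ for which the right side of (\ref{morse}) is bounded independently of $\nu$. The claim follows by induction.

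\emph{The measure $[S_k]$.} By (\ref{killing}) and (\ref{divergence}),
$$
\dv_G\left(\frac{\Theta}{\rho^2}T_{k-1}Z\right)=\frac{T_{k-1}(Z,hZ)-\ell_NT_{k-1}(Z,Z)}{\rho^2}+O\big(\Theta(S_k+S_{k-1})\big).
$$
Now use $T_{k-1}h=\sigma_kI-T_k$ and $1-s^2\le\Theta$. The error terms, and the vector field on the left, have bounded integrals over bounded ranges of $\tau$, by (\ref{flux bound}). Hence
$$
n[S_k]=(n-k)[a_k]+k[\ell_Na_{k-1}]+o(1)
$$
as distributions on $(0,\infty)$. The density of $[\ell_Na_{k-1}]$ is $\int_{\partial E_\tau}ps^{k+1}H_{k-1}$. For $k\ge2$ we have the Minkowski formula $\int pH_{k-1}=\int\rho H_{k-2}$, and for $k=1$ we have $\int p=m_{-1}$. Together with (\ref{vertical}), these give
\begin{equation}\label{S limit}
n[S_k]=(n-k)m_k+km_{k-2}+o(1).
\end{equation}

\emph{Passage to the limit.} The functions $m_{k-1}$ and $m_{k-2}$ are monotone and locally bounded. By (\ref{point A}), $e^{-(k+1)\tau/k}m_k$ is nonincreasing for $\tau>\varepsilon$, up to an error whose variation is locally $o(1)$. It is bounded above by (\ref{initial}). It is locally bounded below by (\ref{S limit}), since $S_k>0$. Helly's theorem and (\ref{vertical}) now give (ii). Assertion (iii) follows from (\ref{point B}) and (\ref{initial}). To obtain (iv), insert
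$$
a_k^2/S_k\ge2\theta a_k-\theta^2S_k,\qquad a_{k-1}^2/S_k\ge2\vartheta a_{k-1}-\vartheta^2S_k
$$
in (\ref{point A}) and (\ref{point C}), and use (\ref{S limit}).
\end{proof}

\section{Proofs of the theorems}

Theorem \ref{chain theorem} is treated first. It rests on the following proposition.

\begin{proposition}\label{induction}
Let $0\le k\le n-1$ and $r_0>0$. Let $\Omega_\nu$ be domains with closures in $B_{R_0}$ and $\I_k(\partial\Omega_\nu)\to\alpha<\infty$. Assume one of the following:
\begin{itemize}
\item[(a)] $k\ge1$, and Proposition \ref{flow} holds along this sequence with $\cB(0)=f_{k-1}(r_0)$;
\item[(b)] there are $k$-admissible functions $v_\nu$ on $B_{R_0+2}$ such that $n\int_{\Omega_\nu}S_k[v_\nu]\rho\,dx\to f_{k-1}(r_0)$.
\end{itemize}
Then $\alpha\ge f_k(r_0)$. If equality holds, then $\vol(\Omega_\nu\setminus B_{r_0})\to0$.
\end{proposition}

\begin{proof}
\emph{Case (b) for $k=0$.} This is the weighted isoperimetric inequality of Li and Xu \cite{LX}, whose argument we recall. The map $\pi:\HH^n\to\mathbb{R}^n$ that replaces the polar radius $r$ by $\sinh r$ sends $\rho\,dx$ to Lebesgue measure. The area of $\pi(\Sigma)$ is $\int_\Sigma\sqrt{\rho^2-p^2}$. Integrate the inequality
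$$
\rho\cosh r_0\ge p\sinh r_0+\sqrt{\rho^2-p^2}
$$
over $\partial\Omega_\nu$ and apply the Euclidean isoperimetric inequality. This gives $\alpha\ge f_0(r_0)$. If equality holds, every subsequential $L^1$ limit of $\pi(\Omega_\nu)$ is a ball. By lower semicontinuity, $p=\rho\tanh r_0$ on the boundary of its preimage. At the point farthest from the origin this forces $r=r_0$, so the preimage lies in $B_{r_0}$.

\emph{Case (b) for $k-1$ implies case (a) for $k$.} Suppose $\alpha\le f_k(r_0)$. Define $r(\tau)$ by $f_{k-1}(r(\tau))=\cB(\tau)$, and put
$$
\cA_0=f_k(r(\tau)),\qquad \cC_0=f_{k-2}(r(\tau)),\qquad \cS_0=\frac{(n-k)\cA_0+k\cC_0}{n}.
$$
For almost every $\tau$, case (b) for $k-1$ applies to the domains $E_{\nu,\tau}$ and the functions $u_\nu$, unless $\cC(\tau)=0$. In either event,
$$
Y:=\cC_0-\cC\ge0 .
$$
Since $r'=\cB/(n\cS_0)$ and $\cA_0\cC_0=\cB^2$, differentiation gives
$$
k\cA_0'=(k+1)\cA_0-\frac{\cA_0^2}{\cS_0},\qquad k\cC_0'=(k-1)\cC_0+\frac{\cB^2}{\cS_0}.
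$$
Choose $\theta=\cA_0/\cS_0$ and $\vartheta=\cB/\cS_0$ in (\ref{A ineq}) and (\ref{C ineq}). With $X=\cA_0-\cA$ we get
\begin{align}
kX'&\ge(k+1-2\theta)X+\theta^2\,\frac{(n-k)X+kY}{n},\label{X}\\
kY'&\le(k-1)Y-\vartheta^2\,\frac{(n-k)X+kY}{n}.\label{Y}
\end{align}
As $X(0+)\ge f_k(r_0)-\alpha\ge0$, (\ref{X}) implies $X\ge0$.

Suppose $X$ does not vanish almost everywhere. Both $\theta$ and $\vartheta$ tend to $1$ as $\tau\to\infty$, so (\ref{X}) gives $X\ge e^{(1-1/n-o(1))\tau}$. By (\ref{Y}),
$$
\left(e^{-(1-1/k)\tau}Y\right)'\le-e^{(1/k-1/n-o(1))\tau}
$$
for large $\tau$. Since $k<n$, the function $Y$ becomes negative, a contradiction.

Thus $X=0$, and so $\alpha=f_k(r_0)$. By (\ref{X}), $Y=0$ as well. The equality statement of case (b) for $k-1$ gives $\vol(E_{\nu,\tau}\setminus B_{r(\tau)})\to0$ for almost every $\tau$. Since $\Omega_\nu\subset E_{\nu,\tau}$, it remains to let $\tau\to0$.

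\emph{Case (a) for $k$ implies case (b) for $k$.} Apply Proposition \ref{flow}, with $\varepsilon_\nu$ so small that $\varepsilon_\nu$ times the oscillation of $v_\nu$ on $B_{R_0+1}$ tends to zero. Add a constant to $v_\nu$ so that its supremum on this ball is $L_\nu-1$. For fixed small $\tau>0$ and large $\nu$,
$$
\Omega_\nu\subset\{u_\nu>v_\nu\}\cap B_{R_0+1}\subset E_{\nu,\tau},
$$
and the last set is relatively compact in $B_{R_0+1}$. Proposition \ref{comparison} gives $\cB(\tau)\ge f_{k-1}(r_0)$. Hence $\cB(0)\ge f_{k-1}(r_0)$, and case (a) gives both conclusions along a subsequence. The argument applies to every subsequence, so the proof is complete.
\end{proof}

Let $\Omega$ be as in Theorem \ref{chain theorem}, and choose $R_0<R$ with $\overline\Omega\subset B_{R_0}$. Apply Proposition \ref{flow} to the constant sequence $\Omega_\nu=\Omega$. Proposition \ref{induction} shows that $\cB(0)<f_{k-1}(r_0)$. For a suitable small $\tau$ and large $\nu$, the domain $E_{\nu,\tau}$ has all the required properties for $j=k-1$. Repeating this step proves Theorem \ref{chain theorem}.

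We record one consequence. Let $\Phi=f_{-1}\circ f_1^{-1}$, extended by zero to the negative reals. A direct computation gives $0\le\Phi'\le1$. Since $\I_{-1}$ increases with the domain, Theorem \ref{chain theorem} and the case $k=0$ of Proposition \ref{induction} show that every domain satisfies
\begin{equation}\label{volume}
\I_{-1}(\Sigma)\le\Phi(\I_1(\Sigma)).
\end{equation}
They also show that, for domains $E_\nu$ in a fixed ball and $r_1>0$,
\begin{equation}\label{volume rigidity}
\I_i(\partial E_\nu)\to f_i(r_1)\ \text{ for }i=\pm1\quad\Longrightarrow\quad\vol(E_\nu\setminus B_{r_1})\to0 .
\end{equation}

We turn to Theorem \ref{area theorem}. The counterexample in \cite{GPPR} shows that the area cannot be reached through $\I_0$. We compare it directly with $\I_1$, using the regularized inverse mean curvature flow. For $n\le7$, the inequality in the next proposition is due to Harvie \cite{Har}. The reflection argument in its proof comes from \cite{CG,Har}.

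\begin{proposition}\label{order one}
Let $\Omega_\nu$ be domains with closures in $B_{R_0}$ and outward minimizing boundaries. If $|\partial\Omega_\nu|\to|\partial B_{r_0}|>0$ and $\I_1(\partial\Omega_\nu)\to\alpha<\infty$, then $\alpha\ge f_1(r_0)$. If equality holds, then $\vol(\Omega_\nu\setminus B_{r_0})\to0$.
\end{proposition}

\begin{proof}
We omit the index $\nu$ and write $\Sigma=\partial\Omega$. In this proof,
$$
W=\sqrt{|Du|^2+\varepsilon^2},\qquad V=Du/W .
$$
Apply \cite[Lemmas 3.4 and 3.5]{HI} with the subsolution $r-R_0$. For large $R$ and small $\varepsilon$ they provide a smooth solution of
$$
\dv V=W\ \text{ in }B_R\setminus\overline\Omega,\qquad u=0\ \text{ on }\Sigma,\qquad u=R-R_0-2\ \text{ on }\partial B_R .
$$
It satisfies $u\ge\max(-\varepsilon,r-R_0-2)$, and its gradient is bounded independently of $\varepsilon$. We let $R\to\infty$ with $\nu$, and choose $\varepsilon$ so small that all terms $O(\varepsilon)$ below tend to zero. For $t>0$ let $\Omega_t=\overline\Omega\cup\{u<t\}$ and $\Sigma_t=\partial\Omega_t$. Put $\Sigma_0=\Sigma$, and write $V=s\xi$ on these hypersurfaces. Define $r(t)$ by $\sinh r(t)=e^{t/(n-1)}\sinh r_0$.

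\emph{Area.} Both $\dv(e^{-u}V)$ and $(1-|V|)|Du|$ are $O(\varepsilon)$. Hence $e^{-t}\int_{\Sigma_t}s=\int_\Sigma s+o(1)$, and $\int_{\Sigma_t}(1-s)\to0$ in $L^1$ on bounded intervals. Since $|\Sigma_t|\ge|\Sigma|$, it follows that
\begin{equation}\label{area law}
\int_\Sigma(1-s)\to0,\qquad |\Sigma_t|\to|\partial B_{r(t)}|\ \text{ in }L^1_{\rm loc}.
\end{equation}

\emph{Mean curvature.} Using $\Hess\rho=\rho g$ and ${\rm Ric}=-(n-1)g$, we compute
\begin{multline*}
\dv\big(\rho(WV-D_VV)+\langle D\rho,V\rangle V-D\rho\big)\\
=2\rho\,\sigma_2(DV)+2\langle D\rho,Du\rangle-n\rho(1-s^2).
\end{multline*}
The flux of this field through $\Sigma_t$ is $(n-1)M(t)$, where
$$
M(t)=\tilde M(t)-\frac1{n-1}\int_{\Sigma_t}p(1-s^2),\qquad \tilde M(t)=\int_{\Sigma_t}\rho s^2H_1 .
$$
We have $M-\tilde M\to0$ in $L^1$ on bounded intervals, and $M(0)\le\alpha+o(1)$ by (\ref{area law}).

The eigenvalues of $DV$ are the principal curvatures of the graph of $u/\varepsilon$ in the product $\HH^n\times\mathbb{R}$. So (\ref{newton b}) with $i=1$ gives $2\sigma_2(DV)\le(n-1)(2Wz-nz^2)$, where $z=sH_1$. Put $y=W(n-1+s^2)/(n(n-1))$, which lies between $W/n$ and $W/(n-1)$. Completing the square,
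$$
2\sigma_2(DV)\le\frac n{n-1}W^2-2s^2H_1|Du|-n(n-1)(z-y)^2 .
$$
Furthermore,
$$
n(z-y)^2\ge2(H_1^+-s^2H_1)|Du|-3\varepsilon^2 .
$$
Indeed, for $z<0$ the first term on the right is $2s^2W|z|\le2ny|z|$, and for $z\ge0$ it is $2\varepsilon^2z/W\le(z-y)^2+3\varepsilon^2$. Finally, the equation can be written as
\begin{equation}\label{gradient square}
|Du|^2=(n-1)s^2H_1|Du|-\varepsilon\langle V,D(\varepsilon/W)\rangle .
\end{equation}
After multiplication by $\rho$ and integration by parts between two levels, the last term contributes $O(\varepsilon)$. The critical set of $u$ is null, since $\dv V>0$. The set $\{u\le0\}$ contributes $O(\varepsilon)$ to our upper bound, because $2\sigma_2(DV)\le W^2$ and $\int_{\{u<0\}}|V||Du|=\int_{\{u<0\}}|u|W=O(\varepsilon)$.

Write $P=\I_1(\Sigma_t)$ and $J=\I_{-1}(\Sigma_t)$. We have shown that, for $0\le t_1<t_2$,
$$
(n-1)M\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\left((n-2)\tilde M+2J-2(n-1)(P-\tilde M)\right)dt+o(1).
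$$
Let $\cD=(\Phi(P)-J)+(P-\tilde M)$. Both summands are nonnegative, the first by (\ref{volume}). Also $\cD\ge J-\tilde M$, since $J\le P$. As $\Phi'\le1$ and $n\ge3$, the integrand is at most $(n-2)\tilde M+2\Phi(\tilde M)-2\cD$.

By Gronwall's inequality, $M$ is locally bounded above, so locally $M-Ct$ is nonincreasing up to $o(1)$. By (\ref{gradient square}), its integral over any interval is at least $-o(1)$. Along a subsequence, therefore, $M$ and $J$ converge almost everywhere and $\cD$ converges to a measure. Keeping the same letters for the limits, we have $M\ge0$, $M(0+)\le\alpha$ and
\begin{equation}\label{M ineq}
(n-1)M'\le(n-2)M+2\Phi(M)-2\cD,\qquad \cD\ge\max(0,J-M).
\end{equation}
For every $r_0>0$, the function $M_0=f_1(r(t))$ solves $(n-1)M_0'=(n-2)M_0+2\Phi(M_0)$.

\emph{Large times.} We claim that
\begin{equation}\label{J large}
\liminf_{t\to\infty}J/M_0\ge1 .
\end{equation}
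Let $R_1=R_0+2$, and consider a hyperplane disjoint from $\overline B_{R_1}$. On its far side $u\ge0$, and $u$ attains its maximum on $\partial B_R$. By the comparison principle, $u$ is at least its reflection on that side, wherever both are defined. Thus $\langle Du,e\rangle\ge0$ for every unit vector $e$ with $\langle e,\partial_r\rangle\sinh r>\sinh R_1$.

It follows that, outside $B_{R_1}$, a regular level $\Sigma_t$ is a radial graph on which $p\ge(\sinh^2r-\sinh^2R_1)^{1/2}$. Fix $R_2>R_1$ and let $\Sigma'=\Sigma_t\setminus B_{R_2}$. Then $\int_{\Sigma'}p\sinh^{-n}r\le\omega_{n-1}$, and H\"older's inequality gives
$$
\int_{\Sigma'}\frac p{\sinh r}\le\omega_{n-1}^{1/n}\left(\int_{\Sigma'}p\right)^{\frac{n-1}n}.
$$
On the other hand, $\int_{\Sigma_t\cap B_{R_2}}s\le|\partial B_{R_2}|$, by the divergence theorem on $B_{R_2}\setminus\Omega_t$. Recall that $J=\int_{\Sigma_t}p$ and use (\ref{area law}). Letting $\nu$, then $t$, and then $R_2$ tend to infinity, we obtain (\ref{J large}).

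\emph{Conclusion.} Suppose $\alpha\le f_1(r_0)$, so that $M\le M_0$. If $M<M_0$ on a set of positive measure, comparison with the solution for a smaller $r_0$ gives $M\le(1-\eta)M_0$ for some $\eta>0$ and all large $t$. By (\ref{M ineq}) and (\ref{J large}), we then have $(n-1)M'\le nM-\eta M_0$ for large $t$. Since $M_0\ge ce^{nt/(n-1)}$, this makes $M$ negative, which is impossible.

Hence $M=M_0$, $\alpha=f_1(r_0)$ and $\cD=0$. Along a subsequence, (\ref{volume rigidity}) applies to the domains $\Omega_t$, with $r_1=r(t)$, for almost every $t$. Letting $t\to0$ proves the last assertion.
\end{proof}

We can now prove Theorem \ref{area theorem}. We show by induction on $k$ that (\ref{main}) holds, and that equality forces $\Omega\subset B_{r_0}$.

For $k=1$, apply Proposition \ref{flow} of order $2$ to the constant sequence $\Omega$. A diagonal choice of times $\tau_\nu\to0$ gives domains $E_\nu=E_{\nu,\tau_\nu}\supset\overline\Omega$ in a fixed ball, with $\limsup\I_1(\partial E_\nu)\le\I_1(\Sigma)$. Their boundaries are outward minimizing by Proposition \ref{calibration}. Their areas are therefore bounded, and they are at least $|\Sigma|_*$. Proposition \ref{order one}, applied to a subsequence, gives both assertions.

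For $k\ge2$, apply Proposition \ref{flow} of order $k$ to the constant sequence $\Omega$. The domains $E_{\nu,\tau}$ contain $\overline\Omega$, so the induction hypothesis gives $\I_{k-1}(\partial E_{\nu,\tau})\ge f_{k-1}(r_0)$. Hence $\cB(0)\ge f_{k-1}(r_0)$, and both assertions follow from Proposition \ref{induction}.

Suppose now that equality holds and that $\Sigma$ is $k$-convex. If some point of $\partial B_{r_0}$ were not in $\overline\Omega$, cutting a small cap off $B_{r_0}$ would show that $|\Sigma|_*<|\partial B_{r_0}|$. So $\partial B_{r_0}\subset\Sigma$. If $\Sigma$ had other components, its mean curvature would be negative at their farthest point from the origin. Thus $\Sigma=\partial B_{r_0}$. The converse is clear, and Theorem \ref{area theorem} is proved.

It remains to prove Theorem \ref{penrose theorem}. Place the origin as in \cite{GWW}, so that the mass is computed with the weight $\rho$. The mass formula \cite[Theorem 1.4]{GWW}, due to \cite{DGS} when $k=1$, reads
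$$
m_k^{\HH}=c_{n,k}\int_{\HH^n\setminus\Omega}\rho\,\tilde L_k\,dx+\frac1{2^k\omega_{n-1}}\int_\Sigma\rho H_{2k-1}\,d\Sigma,
$$
with $c_{n,k}>0$. The first assertion follows from Theorem \ref{area theorem} of order $2k-1$.

If $M$ is $2k$-convex, then $\tilde L_k\ge0$. The shape operator of $\Sigma$ is the restriction of that of $M$ to a hyperplane, so $\Sigma$ is $(2k-1)$-convex. After replacing $t$ by $-t$ if necessary, the normal of $M$ points upward, and $V=\xi$ along $\Sigma$. Proposition \ref{calibration} gives $|\Sigma|_*=|\Sigma|$, which finishes the proof.

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022), 51--85.

\bibitem{Ale} A. D. Alexandrov, \emph{Zur Theorie der gemischten Volumina von konvexen K\"orpern II}, Mat. Sb. 2 (1937), 1205--1238.

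\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations III}, Acta Math. 155 (1985), 261--301.

\bibitem{CG} B. Chow and R. Gulliver, \emph{Aleksandrov reflection and geometric evolution of hypersurfaces}, Comm. Anal. Geom. 9 (2001), 261--280.

\bibitem{DGS} M. Dahl, R. Gicquaud and A. Sakovich, \emph{Penrose type inequalities for asymptotically hyperbolic graphs}, Ann. Henri Poincar\'e 14 (2013), 1135--1168.

\bibitem{DWZ} Q. Dai, X.-J. Wang and B. Zhou, \emph{A potential theory for the $k$-curvature equation}, Adv. Math. 288 (2016), 791--824.

\bibitem{dLG} L. L. de Lima and F. Gir\~ao, \emph{An Alexandrov--Fenchel-type inequality in hyperbolic space with an application to a Penrose inequality}, Ann. Henri Poincar\'e 17 (2016), 979--1002.

\bibitem{FS} A. Freire and F. Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations 39 (2014), 98--119.

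\bibitem{GWW} Y. Ge, G. Wang and J. Wu, \emph{The GBC mass for asymptotically hyperbolic manifolds}, Math. Z. 281 (2015), 257--297; arXiv:1306.4233.

\bibitem{Ger} C. Gerhardt, \emph{Inverse curvature flows in hyperbolic space}, J. Differential Geom. 89 (2011), 487--527.

\bibitem{GPPR} F. Gir\~ao, D. Pinheiro, N. M. Pinheiro and D. Rodrigues, \emph{Weighted Alexandrov--Fenchel inequalities in hyperbolic space and a conjecture of Ge, Wang and Wu}, Proc. Amer. Math. Soc. 149 (2021), 369--382.

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

\bibitem{Har} B. Harvie, \emph{On weak inverse mean curvature flow and Minkowski-type inequalities in hyperbolic space}, arXiv:2404.08410.

\bibitem{HL} Y. Hu and H. Li, \emph{Geometric inequalities for static convex domains in hyperbolic space}, Trans. Amer. Math. Soc. 375 (2022), 5587--5615.

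\bibitem{HLW} Y. Hu, H. Li and Y. Wei, \emph{Locally constrained curvature flows and geometric inequalities in hyperbolic space}, Math. Ann. 382 (2022), 1425--1474.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.

\bibitem{HW} P.-K. Hung and M.-T. Wang, \emph{Inverse mean curvature flows in the hyperbolic 3-space revisited}, Calc. Var. Partial Differential Equations 54 (2015), 119--126.

\bibitem{LX} H. Li and B. Xu, \emph{A class of weighted isoperimetric inequalities in hyperbolic space}, Proc. Amer. Math. Soc. 151 (2023), 2155--2168.

\bibitem{Rei} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

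\bibitem{Saf} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989), 597--612.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. 123 (2004), 235--264.

\bibitem{WY} Y. Wang and S. Yang, \emph{Higher-order Minkowski inequalities via gradient-weighted Hessian potentials}, arXiv:2611.30919.

\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{Xu} B. Xu, \emph{Alexandrov--Fenchel inequalities for weighted curvature integrals in space forms}, arXiv:2610.40087.

\end{thebibliography}

\end{document}
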